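# Cyclic sieving for Kreweras words and for the chain of V's

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins and Rubey determined the order of promotion on Kreweras words, and Adenbaum extended their theorem to piecewise-linear rowmotion on $\mathsf V\times[n]$. We determine the complete orbit structure of both actions. This proves the cyclic sieving conjecture of Hopkins and Rubey, and Hopkins's cyclic sieving conjecture for $\mathsf V\times[n]$ at every height. We also prove the Hopkins–Rubey conjecture on self-evacuating Kreweras words.

## 1. Known and new results

Let $\mathsf V$ be the poset with relations $A<B$ and $A<C$, and let $V(n)=\mathsf V\times[n]$. The linear extensions of $V(m)$ are the *Kreweras words* of length $3m$. These have $m$ copies of each of $A,B,C$, and no prefix has more $B$'s than $A$'s or more $C$'s than $A$'s. Promotion, $\mathrm{Pro}$, finds the first letter at which the $B$'s or the $C$'s catch up with the $A$'s. It moves that letter to the end, puts an $A$ in its place, and deletes the initial $A$.

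A *$V(n)$-partition of height $m$* is an order-preserving map $\pi:V(n)\to\{0,\dots,m\}$. Piecewise-linear rowmotion is defined from the top down by
$$(\mathrm{Row}\,\pi)(v)=\min_{v'\gtrdot v}(\mathrm{Row}\,\pi)(v')+\max_{v'\lessdot v}\pi(v')-\pi(v),$$
with $\min\emptyset=m$ and $\max\emptyset=0$. For $m,n\ge1$ put
$$f_m(q)=\frac{\prod_{j=1}^{3m}(1-q^{2j})}{\prod_{j=2}^{2m+1}(1-q^j)\prod_{j=2}^{m+1}(1-q^{2j})},\qquad
\Omega_{n,m}(q)=\prod_{i=2}^{n+1}\frac{1-q^{2m+2i}}{1-q^{2i}}\prod_{j=2}^{2n+1}\frac{1-q^{2m+j}}{1-q^{j}}.$$

### Previous results

- Kreweras words are counted by $f_m(1)$ [K], and $V(n)$-partitions by $\Omega_{n,m}(1)$ [KN].
- Hopkins and Rubey [HR] proved that $\mathrm{Pro}^{3m}$ exchanges $B$ and $C$. They conjectured that $f_m$ is a cyclic sieving polynomial for promotion, and conjectured a formula for the number of self-evacuating words.
- Plante and Roby [PR] proved $\mathrm{Row}^{2(n+2)}=1$ at height one. Adenbaum [A] proved it at every height, using the $P$-strict promotion of Bernstein, Striker and Vorland [BSV].
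- Gatzweiler and Krattenthaler [GK] proved that $f_m\in\mathbb N[q]$.

Hopkins [H] conjectured that $\Omega_{n,m}$ lies in $\mathbb N[q]$ and is a cyclic sieving polynomial for rowmotion. This is the chain-of-V's case of [HKP, Conjecture 1.1]. The account of known cases in [HKP] does not include this family. To my knowledge, the periodicity theorems above were the strongest general results on the orbits of these two actions.

### New results

Call an odd integer $d\ge3$ *admissible* for $m$ if $d\mid m$ or $d=3$. If $d\mid m$, put $(h,l)=(m/d,\,2m/d)$. If $d=3$, let $h$ be the integer nearest to $m/3$ and put $l=m-h$. The definitions agree when both apply.

**Theorem A.** Let $r\in\mathbb Z$, and let $\zeta=e^{\pi ir/(3m)}$ have order $d$. Then $\mathrm{Pro}^r$ fixes exactly $f_m(\zeta)$ Kreweras words of length $3m$. For $d>1$ this number is $2^l\binom{h+l}{h}$ if $d$ is admissible, and $0$ otherwise.

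**Theorem B.** We have $\Omega_{n,m}\in\mathbb N[q]$. Let $N=n+2$ and $r\in\mathbb Z$, and let $\zeta=e^{\pi ir/N}$ have order $d$. Then $\mathrm{Row}^r$ fixes exactly $\Omega_{n,m}(\zeta)$ of the $V(n)$-partitions of height $m$. For odd $d\geq3$ and $k=N/d$, this number is
$$\binom{h+k-1}{h}\binom{l+2k-1}{l}\tag{1}$$
if $d$ is admissible, and $0$ otherwise.

**Theorem C.** Dual evacuation fixes exactly
$$\frac{4^{\lceil m/2\rceil}\,\lfloor 3m/2\rfloor!}{\lfloor m/2\rfloor!\,(m+1)!}$$
Kreweras words of length $3m$. Evacuation fixes the same number if $m$ is even, and none if $m$ is odd.

The formula in Theorem C is a rewriting of the one conjectured in [HR]. By Möbius inversion, Theorems A and B give the number of orbits of every size. For example, the $46592$ Kreweras words of length $15$ form $1550$ orbits of size $30$, eight of size $10$ and two of size $6$.

The main step is Theorem 9. It identifies the rational points with a symmetry of odd order with the rational points of a product of two simplices. The proof cuts a growth diagram into two halves, each determined by the word read along the cut. Growth diagrams are due to Fomin and were applied to Kreweras words in [HR]. Purbhoo and Rhee [PuR] built promotion-symmetric rectangular Young tableaux from periodic words, which suggested this approach.

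## 2. Tableaux and growth diagrams

For $\lambda=(a,b,c)\in\mathbb Q^3$ put $\bar\lambda=(a,c,b)$, and let $\mathbf 1=(1,1,1)$. Write $\lambda\prec\lambda'$ if $\lambda\le\lambda'$ coordinatewise and $b',c'\le a$. For $N\ge3$, a *tableau of type $(N,m)$* is a chain
$$0=\lambda_0\prec\lambda_1\prec\dots\prec\lambda_N=m\mathbf 1 .$$
Its $t$-th *block* is $\lambda_t-\lambda_{t-1}$. Given $\lambda_{t-1}$ and $\lambda_{t+1}$, the coordinates of $\lambda_t$ range independently over intervals:
$$\max(a_{t-1},b_{t+1},c_{t+1})\le a_t\le a_{t+1},\qquad b_{t-1}\le b_t\le\min(a_{t-1},b_{t+1}),$$
and likewise for $c_t$. Let $\tau_t$ reflect each of these intervals, and put $\mathrm{Pro}=\tau_{N-1}\cdots\tau_1$. On integer tableaux this is $P$-strict promotion.

The *growth diagram* of $\lambda$ is the function $G(i,j)=(\mathrm{Pro}^i\lambda)_{j-i}$ on the band $0\le j-i\le N$. *Block $t$ of row $i$* means $G(i,t)-G(i,t-1)$.

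The *cell* $x=(s,t)$ is the unit square with corners $\{s-1,s\}\times\{t-1,t\}$. It has row $s$, column $t$ and *length* $|x|=t-s$. For any function $G=(a,b,c)$ define
$$\square G(s,t)=G(s-1,t)+G(s,t-1)-G(s-1,t-1)-G(s,t),$$
$$e^B_G(s,t)=a(s,t-1)-b(s-1,t)+\square b(s,t),$$
and define $e^C_G$ likewise. Call $G$ a *diagram* on a region if the following hold there.

- **(D1)** Each coordinate weakly decreases in $i$ and weakly increases in $j$.
- **(D2)** At each cell, $\square G=(-\mu,\beta,\gamma)$ with $\beta,\gamma\ge0$ and $\mu=\max(\beta,\gamma)$.
- **(D3)** At each cell, $e^B_G,e^C_G\ge0$ and $\beta e^B_G=\gamma e^C_G=0$.

Conditions (D2) and (D3) give $\beta=\max(0,b(s-1,t)-a(s,t-1))$, and likewise for $\gamma$. They restate the reflection rule. In particular, each of $G(s,t)$ and $G(s-1,t-1)$ is determined by the other three corners. Also
$$e^B_G(s,t)=[a(s,t-1)-b(s,t)]-[b(s-1,t-1)-b(s,t-1)],\tag{2}$$
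so $G(s,t-1)\prec G(s,t)$ at each cell of a diagram. Hence growth diagrams are exactly the diagrams on the band that satisfy, for all $i$,

- **(In)** $G(i,i)=0$ and $b(i,i+1)=c(i,i+1)=0$;
- **(Out)** $G(i,i+N)=m\mathbf 1$ and $a(i,i+N-1)=m$.

**Lemma 1** (cf. [BSV]). Rowmotion on $V(n)$-partitions of height $m$ is conjugate to promotion on integer tableaux of type $(n+2,m)$.

*Proof.* For $1\le i\le n$, assign the values $m-a_i,\ m-b_{i+1},\ m-c_{i+1}$ to the elements $A,B,C$ of layer $n+1-i$. This is a bijection from tableaux to $V(n)$-partitions. Define $\pi_r$ by assigning instead
$$m-a(r,r+i),\qquad m-b(r-1,r+i),\qquad m-c(r-1,r+i).$$
Then $\pi_1$ is obtained from the first assignment by reflecting the values at $(A,n),\dots,(A,1)$, in turn, in their allowed intervals. So $\lambda\mapsto\pi_1$ is a bijection. The reflection rule for $a$ at the cell $(r+1,r+1+i)$, and for $b,c$ at the cell $(r,r+1+i)$, reads $\pi_{r+1}=\mathrm{Row}\,\pi_r$. ∎

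## 3. Promotion is local

Write an integer tableau as a word. A block $(x,y,z)$ contributes $y$ letters $B$ and $z$ letters $C$, called *closers*, followed by $x$ letters $A$. Match the $A$'s with the $B$'s as parentheses, and separately with the $C$'s. Each $A$ then opens a $B$-arc and a $C$-arc, and its two *partners* lie in later blocks.

### Moves

Take row $s$ of an integer growth diagram, with blocks $s+1,\dots,s+N$, and add an empty block $s$ in front. While the last block is nonempty, perform the following *backward move*.

> Let $\alpha$ be the leftmost $A$ with a partner in the last block. Remove its partner or partners from that block and put them in place of $\alpha$. Put a new $A$, called $\alpha_0$, at the start of block $s$.

No arc of a moved colour passes over $\alpha$, by the choice of $\alpha$. So $\alpha$ is the first $A$ in its block, which we call block $\rho$. There are two kinds of move.

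- *Double move.* The two arcs of $\alpha$ are replaced by arcs from $\alpha_0$ to the moved letters. No other arc changes.
- *Single move*, say of colour $B$. The $B$-arc of $\alpha$ is replaced by an arc from $\alpha_0$ to the moved letter. Let $(\alpha_1,\omega_0),\dots,(\alpha_p,\omega_{p-1})$ be the $C$-arcs passing over $\alpha$, outermost first, and let $(\alpha,\omega_p)$ be the $C$-arc of $\alpha$. These become $(\alpha_0,\omega_0),\dots,(\alpha_p,\omega_p)$. Every $\omega_i$ lies after block $\rho$ and before the last block. No other arc changes.

Single moves invert the rewiring used in [HR].

When the last block is empty, we have reached row $s-1$. To see this, let $\beta_t$ and $\gamma_t$ count the $B$-arcs and $C$-arcs of row $s$ that go from block $t$ to the last block. They start at the first $\beta_t$, respectively $\gamma_t$, letters $A$ of block $t$. So that block changes by $(-\max(\beta_t,\gamma_t),\beta_t,\gamma_t)$, which is (D2). By (2), $e^B(s,t)$ counts the $B$-arcs of row $s$ that start before block $t$ and end after it, but not in the last block. There are none if $\beta_t>0$, which gives (D3).

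Promotion is therefore a sequence of *forward moves*, the inverses of these moves. A forward move deletes the first letter $\alpha_0$ and finds the earliest block $\rho$ containing a partner of it. It replaces the partner or partners there by an $A$ and sends them to the new last block. Tableaux with one letter in each block are Kreweras words, and on them this is the promotion of Section 1.

The next lemma is essentially Adenbaum's theorem [A]. We include a proof along his lines, in the form we need.

**Lemma 2.** On tableaux of type $(N,m)$, we have $\mathrm{Pro}^N\lambda=\bar\lambda$.

*Proof.* By scaling, assume that $\lambda$ is integral. Call an $A$ and its two partners a *double* if the partners lie in the same block. A single move neither creates nor alters a double, because each of $\alpha_0,\dots,\alpha_p,\alpha$ has its partners in different blocks whenever it is present. During $N$ promotions, a double in blocks $(s,t)$ moves to $(t,s+N)$ and then to $(s+N,t+N)$. So the doubles return to their places.

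Delete all doubles, and order the closers in each block so that their openers run from right to left. The result is a Kreweras word $w^\circ$, which double moves do not change. A single forward move replaces the last closer of block $\rho$ by $A$ and appends that closer to the end of the word. It preserves the order of the other closers. Indeed, the rewired arcs start weakly left of $\alpha$ before and after the move, while all other arcs ending in the same blocks start to its right.

Thus a single move acts as promotion on $w^\circ$. The block sizes of $w^\circ$ just rotate, so $\mathrm{Pro}^N$ contains exactly $|w^\circ|$ single moves. By [HR], these exchange $B$ and $C$. ∎

**Lemma 3 (locality).** Let $w$ be row $0$ of an integer growth diagram $G$ of type $(M,m')$. Let $0\le i\le j\le M$, and call blocks $i+1,\dots,j$ the *window*.

(a) If $t>i$ and all closers in block $t$ have their openers after block $i$, then rows $0$ and $i$ have the same block $t$. If $t\le j$ and all $A$'s in block $t$ have both partners in blocks $\le j$, then rows $0$ and $j-M$ have the same block $t$.

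(b) If $r\le i$ and all closers in the window have their openers after block $r$, then $G(i,j)$ depends only on blocks $r+1,\dots,j$ of $w$.

(c) If $r\ge j$ and all $A$'s in the window have both partners in blocks $\le r$, then $m'\mathbf 1-G(j-M,i)$ depends only on blocks $i+1,\dots,r$ of $w$.

In (b) and (c), the position of the window within the stated blocks is fixed, and there is no dependence on $M$ or $m'$.

*Proof.* (a) In a forward move, the opener of an unmoved closer can only go to the right. In a backward move, a partner of a surviving $A$ can only go to the left. So no move with $\rho=t$ occurs between the stated rows.

For (b) and (c), let $z$ be the current sequence of blocks in the window. By symmetry, we take single moves to have colour $B$.

(b) Follow the forward moves from row $0$ to row $i$. List, from left to right, the $A$'s before the window that have a partner in it. Label each by the set of colours of those partners, and let $\sigma$ be the sequence of labels.

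If $\rho>j$, the move does not affect $(z,\sigma)$. The same holds if $\rho\le i$. In that case the rewired arcs entering the window are nested $C$-arcs, starting weakly left of $\alpha$ both before and after the move. All other arcs entering the window start to the right of $\alpha$.

Suppose that $\rho$ is in the window. Then $\alpha_0$ is the first entry of $\sigma$. For each colour in its label, its partner is the last closer of that colour unmatched within $z$. So $(z,\sigma)$ determines the new window $z'$.

Before the window, the only change is the deletion of $\alpha_0$, which had no partner there. Fix a colour, and let $y(z)$ count the closers of that colour unmatched within $z$. They are matched to the last $y(z)$ of the $A$'s that are unmatched before the window. So $\sigma'$ is obtained by deleting the first entry of $\sigma$ and then erasing each colour from the front until $y(z')$ occurrences remain. No new labels are needed: $y(z')\le y(z)$, and if $\alpha_0$ carried the colour, then all the unmatched $A$'s carried it.

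Thus each move either fixes $(z,\sigma)$ or applies one fixed map to it, and the latter happens only when $\sigma$ is nonempty. In row $i$ the sequence $\sigma$ is empty and the blocks of $z$ sum to $G(i,j)$. So $G(i,j)$ depends only on the initial pair $(z,\sigma)$, which the stated blocks determine.

(c) Follow the backward moves from row $0$ to row $j-M$. Order the arcs leaving the window by decreasing block of the closer, and then by increasing position of the opener. Only the two arcs of a double can tie. Let $\sigma$ list the colours in this order, with a tie recorded as one entry $\{B,C\}$.

If $\rho\le i$, the move does not affect $(z,\sigma)$. The same holds if $\rho>j$. In that case the rewired arcs leaving the window are nested $C$-arcs, ending after block $\rho$ both before and after the move. All other arcs leaving the window end in blocks $\le\rho$.

Suppose that $\rho$ is in the window. The moved arcs form the first entry of $\sigma$, and $\alpha$ is the first $A$ unmatched within $z$ in a moved colour. So $z'$ is determined. A double move just deletes the first entry of $\sigma$.

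In a single move, the set of $C$'s beyond the window that are matched into it either stays the same or loses its last element. We can tell which from $z'$. Comparisons with the remaining $B$-arcs do not change, because the rewired $C$-arcs start weakly left of $\alpha$ and those $B$-arcs start to its right. So $\sigma'$ is determined. We conclude as in (b), since in row $j-M$ the sequence $\sigma$ is empty and $z$ sums to $m'\mathbf 1-G(j-M,i)$. ∎

## 4. Half diagrams

In Sections 4–6, let $N=dk$ with $d\ge3$ odd. Call a function *periodic* if $G(i+k,j+k)=\overline{G(i,j)}$. The subgroup of order $d$ in $\mathbb Z/2N$ is generated by $N+k$. By Lemma 2, a tableau is fixed by this subgroup exactly when its growth diagram is periodic.

A *twisted word* is a sequence $u_t=(A_t,B_t,C_t)\in\mathbb Q_{\ge0}^3$, for $t\in\mathbb Z$, with $u_{t+k}=\bar u_t$. Its *drift* is
$$D(u)=\sum_{t=1}^k(2A_t-B_t-C_t).$$
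Its *height sequence* $P$ is defined, up to a constant, by $P_{t+1}-P_t=A_t-B_{t+1}$. It satisfies $P_{t+2k}=P_t+D(u)$.

A *filling* is a periodic function $\varphi=(-\mu_\varphi,\beta_\varphi,\gamma_\varphi)$ on cells, of the form in (D2), whose support is finite modulo translation by $(k,k)$. The cells in its support are *$\varphi$-cells*. Put
$$\varphi^\downarrow(i,j)=\sum_{s\le i,\ t>j}\varphi(s,t),\qquad \varphi^\uparrow(i,j)=\sum_{s>i,\ t\le j}\varphi(s,t).$$
These sums are finite, and $\square\varphi^\downarrow=\square\varphi^\uparrow=\varphi$.

An *inner half* is a periodic diagram $S$ on $\{j\ge i\}$ that satisfies (In) and for which $\varphi=\square S$ is a filling. An *outer half* is a periodic diagram $T$ on $\{j\le i+N\}$ that satisfies (Out) and for which $\psi=\square T$ is a filling. Outer halves may take negative values. We can write uniquely
$$S=F+\varphi^\downarrow,\qquad\text{respectively}\qquad T=F+\psi^\uparrow,$$
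where $F$ is periodic on $\mathbb Z^2$ and $\square F=0$. Call $F$ the *asymptote* of the half. The twisted word $u_t=F(i,t)-F(i,t-1)$, which does not depend on $i$, is its *tail*.

**Proposition 4.** If $D(u)\ge0$, there is a unique inner half $S(u)$ with tail $u$. If $D(u)\le0$, then for each $m$ there is a unique outer half $T(u)$ with tail $u$. These halves are integral when $u$ and $m$ are.

*Proof.* By scaling, we may assume that all given data are integral.

Let $D(u)\ge0$. Counting letters over $2k$ blocks shows that every closer in block $t$ of $u$ has its opener in a block $\ge t-2k$. Any finite part of $u$ occurs in a tableau: add a large block of $A$'s in front and a block of closers at the end.

Define $S(u)(i,j)=G(i,j)$, where $G$ is any integer growth diagram having a row that agrees with $u$ in blocks $i+1-2k,\dots,j$. By Lemma 3(b), this is well defined and periodic. One $G$ serves for any finite set of points, so $S(u)$ is a diagram satisfying (In). By Lemma 3(a), block $t$ of row $i$ equals $u_t$ for $i<t-2k$. So the tail is $u$, and all filled cells have length at most $2k$.

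Now let $S$ be any integral inner half with tail $u$, and fix $(i,j)$. A row of $S$ with sufficiently negative index agrees with $u$ in blocks $i+1-2k,\dots,j$. Truncate it at column $j$ and complete it to a tableau with a block of closers. By the local rule and (In), the growth diagram of this tableau agrees with $S$ at $(i,j)$. So $S=S(u)$.

If $D(u)\le0$, every $A$ in block $t$ has both partners in blocks $\le t+2k$. For $i\le j$ define
$$T(u)(j-N,i)=(m-m')\mathbf 1+G(j-M,i),$$
where $G$ has any type $(M,m')$ and has a row that agrees with $u$ in blocks $i+1,\dots,j+2k$. By Lemma 3(c) and (a), this is an outer half with tail $u$, whose filled cells have length at least $N-2k$. For uniqueness, take a row of a given outer half with sufficiently large index and truncate it on the left. Add a multiple of $\mathbf 1$ so that its first entry $(a,b,c)$ is nonnegative, and prepend $0\prec(a,0,0)$. Then apply the local rule and (Out) as before. ∎

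**Proposition 5.** If $D(u)=0$ and $m=d\sum_{t=1}^kA_t$, then $S(u)$ and $T(u)$ have the same asymptote.

*Proof.* Assume that $u$ is integral, and call the asymptotes $F_S$ and $F_T$. Choose $U=(a_U,b_U,c_U):\mathbb Z\to\mathbb Z^3$ with $U(t)-U(t-1)=u_t$, with $U(2)\ge0$, and with
$$\min_t\,(a_U(t-1)-b_U(t))=\min_t\,(a_U(t-1)-c_U(t))=0 .$$
The vector $U(j+k)-\overline{U(j)}$ is constant, with first coordinate $m/d$. The two minima force its other coordinates to equal $m/d$ too. As $d$ is odd,
$$U(j+N)=\overline{U(j)}+m\mathbf 1 .$$

For large $M$, put $m'=a_U(M-1)$ and let $G$ be the growth diagram of
$$0\prec(a_U(2),0,0)\prec U(2)\prec\dots\prec U(M-1)\prec m'\mathbf 1 .$$
For $3\le t<M$, the number of $B$-arcs from before block $t$ to after it is $a_U(t-1)-b_U(t)$. This vanishes at least once in every $2k$ consecutive blocks, and likewise for $C$. So every arc joins blocks at distance at most $2k+1$.

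Take $2\le j'<i<j<M$ with both gaps at least $4k$. The constructions in Proposition 4 give
$$F_S(i,j)=G(i,j),\qquad F_T(i-N,j')=(m-m')\mathbf 1+G(i-M,j').$$
Lemma 3(a) gives
$$G(i,M)-G(i,j)=m'\mathbf 1-U(j),\qquad G(i-M,j')-G(i-M,0)=U(j').$$
Lemma 2 gives $G(i,M)=\overline{G(i-M,0)}$. Therefore
$$\begin{aligned}F_T(i,j'+N)=\overline{F_T(i-N,j')}&=(m-m')\mathbf 1+G(i,M)+\overline{U(j')}\\&=F_S(i,j)-U(j)+U(j'+N)=F_S(i,j'+N).\end{aligned}$$
The two asymptotes have the same blocks, so they agree on row $i$. This holds for $k$ consecutive values of $i$, and periodicity finishes the proof. ∎

## 5. Cutting and gluing

Write $(s,t)\subseteq(s',t')$ if $s'\le s$ and $t\le t'$, and write $\Subset$ if both inequalities are strict. For fillings $\varphi,\psi$ define the nonnegative quantities
$$I_\varphi(x)=\sum_{y\supseteq x}\mu_\varphi(y)+\sum_{y\Supset x}\beta_\varphi(y)-\beta_\varphi(x),\qquad
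O_\psi(x)=\sum_{y\Subset x}\mu_\psi(y)+\sum_{y\subsetneq x}\beta_\psi(y).$$
Direct substitution gives, for any function $H$,
$$e^B_{H+\varphi^\downarrow}=e^B_H-I_\varphi,\qquad e^B_{H+\psi^\uparrow}=e^B_H-O_\psi.\tag{3}$$
We omit the symmetric statements for colour $C$ throughout.

Call $(\varphi,\psi)$ a *cut* if no $\psi$-cell is strictly contained in a $\varphi$-cell and, at every cell,
$$\beta_\psi>0\Rightarrow\beta_\varphi=\mu_\varphi,\qquad \gamma_\psi>0\Rightarrow\gamma_\varphi=\mu_\varphi .$$
In that case $\varphi+\psi$ is a filling.

**Lemma 6.** Let $G$ be a periodic growth diagram or a half, and let $\square G=\varphi+\psi$ for a cut $(\varphi,\psi)$. Then $G-\psi^\uparrow$ and $G-\varphi^\downarrow$ are diagrams on the same region.

*Proof.* (D2) is clear. (D3) follows from (3), since $O_\psi$ vanishes on $\varphi$-cells and $I_\varphi$ vanishes where $\beta_\psi>0$.

For (D1), the blocks of $G$ in column $t$ run from some vector $v$ to $v+\sum_s\square G(s,t)$. The blocks of the two new functions are
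$$v+\sum_{s>i}\varphi(s,t)\qquad\text{and}\qquad v+\sum_s\varphi(s,t)+\sum_{s>i}\psi(s,t).$$
Each coordinate of a filling has constant sign. So these vectors lie coordinatewise between two blocks of $G$, and are nonnegative. Differences in the $i$ direction are treated in the same way. ∎

Fix a rational $m>0$. Let $\mathcal U$ be the set of twisted words with
$$\sum_{t=1}^kA_t=m/d,\qquad\sum_{t=1}^k(B_t+C_t)=2m/d .$$
For $u\in\mathcal U$, Proposition 5 lets us write $S=S(u)=F+\varphi^\downarrow$ and $T=T(u)=F+\psi^\uparrow$. All $\varphi$-cells and $\psi$-cells have lengths in $[1,N-1]$. Both fillings are nonzero, by (In) and (Out).

Put $E=e^B_F$. Then $E(s,t)=P'_s+P_t$, where $P$ is the height sequence of $u$ and both $P$ and $P'$ have period $2k$. By (3),
$$E=e^B_S+I_\varphi\quad(|x|\ge1),\qquad E=e^B_T+O_\psi\quad(|x|\le N-1).\tag{4}$$
In particular, $E\ge0$ everywhere.

Call a $\varphi$-cell *extreme* if it is maximal among $\varphi$-cells under $\subseteq$ and has $\beta_\varphi=\mu_\varphi$. Call a $\psi$-cell *extreme* if it is minimal among $\psi$-cells and has $\beta_\psi>0$. For every maximal $\varphi$-cell or minimal $\psi$-cell $x$, at least one of $x$ and $x+(k,k)$ is extreme.

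**Lemma 7.**

(a) The column of an extreme cell minimizes $P$, and its row minimizes $P'$.

(b) If $\beta_\varphi(x)>0$, $y\subsetneq x$ and $|y|\ge1$, then $E(y)>E(x)$. The same holds if $\beta_\psi(x)>0$, $y\supsetneq x$ and $|y|\le N-1$.

(c) Every extreme $\psi$-cell contains a translate, by a multiple of $(2k,2k)$, of every extreme $\varphi$-cell.

*Proof.* By (4) and (D3), $E$ vanishes at an extreme cell. This gives (a).

In the first case of (b), $e_S^B(x)=0$ and $I_\varphi(y)-I_\varphi(x)\ge\beta_\varphi(x)$. In the second, $e_T^B(x)=0$ and $O_\psi(y)-O_\psi(x)\ge\beta_\psi(x)$. Now apply (4).

For (c), let the $\varphi$-cell be $(s,t)$ and the $\psi$-cell be $(s',t')$. Translate so that $s'\le s<s'+2k$. By (b), no row strictly between $t'-N$ and $s'$ minimizes $P'$. But $s-2k$ does, so $s-2k\le t'-N$, and hence $s<t'$. By (b), no column strictly between $s$ and $t$ minimizes $P$. But $t'$ does, so $t\le t'$. ∎

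**Lemma 8.** If $x$ is a $\varphi$-cell and $y$ is a $\psi$-cell, then $|x|\le|y|$, with equality only if they differ by a multiple of $(k,k)$. The pair $(\varphi,\psi)$ is a cut. If a $\varphi$-cell $(s,t)$ has $\beta_\psi>0$, then $\beta_\varphi>\gamma_\varphi$ and $\gamma_\psi=0$ there, $d=3$, and the minimizers of $P$ are exactly $t+2k\mathbb Z$.

*Proof.* For the first claim, enlarge $x$ to a maximal $\varphi$-cell, shrink $y$ to a minimal $\psi$-cell, and apply Lemma 7(c). In particular, no $\psi$-cell is strictly contained in a $\varphi$-cell.

Suppose that $x=(s,t)$ is a $\varphi$-cell with $\beta_\psi(x)>0$. It is then maximal for $\varphi$ and extreme for $\psi$. If $\gamma_\varphi(x)=\mu_\varphi(x)$, then $x+(k,k)$ is extreme for $\varphi$. By Lemma 7(c), $x$ would contain its own translate by an odd multiple of $(k,k)$, which is impossible. So $\beta_\varphi(x)>\gamma_\varphi(x)$. Together with the symmetric statement, this shows that $\gamma_\psi(x)=0$ and that $(\varphi,\psi)$ is a cut.

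By Lemma 7(b), $t$ is the only minimizer of $P$ strictly between $s$ and $s+N$. This range contains a full period, so the minimizers are exactly $t+2k\mathbb Z$. It contains neither $t-2k$ nor $t+2k$, so $N\le4k$ and $d=3$. ∎

**Theorem 9.** The map $\Phi(u)=F+\varphi^\downarrow+\psi^\uparrow$ is a bijection from $\mathcal U$ to the set of periodic rational growth diagrams of type $(N,m)$.

*Proof.* **The image is a growth diagram.** Put $G=\Phi(u)=S+\psi^\uparrow=T+\varphi^\downarrow$. Conditions (In) and (Out) hold, because $\psi^\uparrow=0$ for $j-i\le1$ and $\varphi^\downarrow=0$ for $j-i\ge N-1$. Condition (D2) holds because $(\varphi,\psi)$ is a cut.

By (3), $e^B_G=e^B_S-O_\psi=e^B_T-I_\varphi$. At each cell one of $O_\psi$ and $I_\varphi$ vanishes, so $e^B_G\ge0$. If $\beta_\varphi$ or $\beta_\psi$ is positive, then $e^B_S$ or $e^B_T$ vanishes, so $e^B_G=0$. This is (D3).

Block $t$ of row $i$ of $G$ differs from that of $S$ by $\sum_{s>i}\psi(s,t)$, and from that of $T$ by $-\sum_{s\le i}\varphi(s,t)$. One of these sums vanishes, so the block is nonnegative. The other direction is the same, which gives (D1).

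**Injectivity.** Let $G$ be a periodic growth diagram. List the translation orbits of its filled cells by weakly increasing length. Transfer the filling from $\psi$ to $\varphi$, one orbit at a time, in this order. At the current orbit take
$$\beta_\varphi=\min(\beta,\theta),\qquad\gamma_\varphi=\min(\gamma,\theta),\tag{5}$$
with $\theta$ increasing from $0$ to $\mu$. This is a one-parameter family of cuts. Each rational member gives a twisted word
$$u_t=(a(t-1,t),0,0)+\sum_s\varphi(s,t).\tag{6}$$
The drift is a continuous, strictly decreasing, piecewise-linear function of the parameter. It is nonnegative at the start, where $u$ has no closers. It is nonpositive at the end, where $u$ has no $A$'s by (Out). So exactly one cut in the family has drift zero, and this cut is rational. By Lemma 8, the cut of any preimage of $G$ belongs to the family. Hence $\Phi$ is injective.

**Surjectivity.** Take the cut with drift zero, and extend $F=G-\varphi^\downarrow-\psi^\uparrow$ to $\mathbb Z^2$ with $\square F=0$. By Lemma 6, $S=F+\varphi^\downarrow$ and $T=F+\psi^\uparrow$ are diagrams on the band. On the rest of their half planes they equal $F$, whose differences are those on the relevant edge of the band. So (D1) and (D2) hold there too.

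On the band, $e^B_F\ge e^B_S\ge0$. Since the drift is zero, $e^B_F$ has period $2k$ in $t$. Since $N-1\ge2k$, it is nonnegative everywhere. So (D3) also holds outside the band.

Thus $S=S(u)$ and $T=T(u)$, and they have the same asymptote. Changing $m$ only adds a multiple of $\mathbf 1$ to $T(u)$, so Proposition 5 forces $m=d\sum_{t=1}^k A_t$. Hence $u\in\mathcal U$ and $G=\Phi(u)$. ∎

## 6. Integer points

Let $m$ be a positive integer. Let $\eta^t$ be the sequence equal to $(1,-1,0)$ on $t+2k\mathbb Z$, to $(1,0,-1)$ on $t+k+2k\mathbb Z$, and to zero elsewhere. When $d=3$ and $m=3h+\varepsilon$ with $\varepsilon=\pm1$, call $u\in\mathcal U$ *special* if, for some $t$,

- $u-\frac\varepsilon3\eta^t$ is integral, and
- the minimizers of $P$ are exactly $t+2k\mathbb Z$.

**Lemma 10.** The diagram $G=\Phi(u)$ is integral if and only if $u$ is integral or special.

*Proof.* Suppose that $G$ is integral. If $\theta$ in (5) is an integer, then $u$ is integral. Otherwise the current orbit consists of cells shared by $\varphi$ and $\psi$. Choose a representative $(s,t)$ with $\beta_\psi>0$. By Lemma 8 and (6), $d=3$, the minimizers of $P$ are $t+2k\mathbb Z$, and $u+\theta\eta^t$ is integral. Summing the first coordinates gives $\theta\equiv-m/3\pmod 1$. So $u$ is special.

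If $u$ is integral, then $G$ is integral by Proposition 4.

Let $u$ be special. All our constructions commute with scaling $(u,m)$. So $\Phi(4u)-\Phi(u)=\Phi(3u)$ is integral, and we may replace $(u,m)$ by $(4u,4m)$. The word remains special, and now $\varphi$ and $\psi$ have entries in $\frac43\mathbb Z$. Choose $\theta\in\{\frac13,\frac23\}$ such that $u+\theta\eta^t$ is integral.

By Lemma 7(a), there are an extreme $\varphi$-cell $x=(s,t)$ and an extreme $\psi$-cell $y=(s',t)$ in column $t$. By Lemma 8, $s'\le s$. Their translates by $(k,k)$ are not extreme, since $t+k$ does not minimize $P$. Hence
$$\beta_\varphi(x)-\gamma_\varphi(x)\ge\tfrac43,\qquad\beta_\psi(y)\ge\tfrac43,\qquad\gamma_\psi(y)=0 .$$

By Lemma 6, we may remove $\theta(-1,1,0)$ from the filling of $S$ at $x$, periodically, while keeping the values $a(i,i+1)$. The result is an inner half with tail $u+\theta\eta^t$. This tail is integral and has positive drift, so the half is integral by Proposition 4. Likewise, removing $(1-\theta)(-1,1,0)$ from the filling of $T$ at $y$ gives an outer half with integral tail $u-(1-\theta)\eta^t$ of negative drift. It too is integral.

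So the values $a(i,i+1)$ of $G$ are integers. Modulo integers, $\square G$ is the periodic extension of $\theta(-1,1,0)$ at $x$ plus $-\theta(-1,1,0)$ at $y$. It remains to show that $x=y$.

Suppose that $s'<s$. By (In), $m=b(s',s'+N)$ is the sum of $\beta$ over the cells with row $>s'$ and column $\le s'+N$. For $r\ge1$, the fractional contributions of $x+r(2k,2k)$ and $y+r(2k,2k)$ cancel. For $r\le0$, only translates of $x$ occur, namely those with $s+2kr>s'$. There are one or two of these, as $0<s-s'<3k$. So $m\equiv\theta$ or $2\theta\pmod1$, a contradiction. ∎

**Proposition 11.** If $d$ is not admissible, there are no periodic integer growth diagrams of type $(N,m)$. If $d$ is admissible, rounding the entries of $\Phi^{-1}(G)$ to the nearest integers is a bijection from these diagrams to the integer twisted words $u^\circ$ with
$$\sum_{t=1}^k A^\circ_t=h,\qquad\sum_{t=1}^k(B^\circ_t+C^\circ_t)=l.$$
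When $N=3m$, the Kreweras words correspond to those $u^\circ$ with one letter in each block.

*Proof.* By Lemma 10, the first two claims need proof only when $d=3$ and $m=3h+\varepsilon$ with $\varepsilon=\pm1$. Fix $u^\circ$. It has drift $-\varepsilon$. Let $P^\circ$ be its height sequence, and put $u=u^\circ+\frac\varepsilon3\eta^t$. For $t<r<t+2k$,
$$P_r-P_t=P^\circ_r-P^\circ_t+\varepsilon\xi,\qquad\text{where }\xi\in\{\tfrac13,\tfrac23\}.$$
The sign of the right side is the same for all $\xi\in(0,1)$, so we may replace $\xi$ by $(r-t)/2k$. Hence the minimizers of $P$ are exactly $t+2k\mathbb Z$ if and only if $t$ minimizes $P^\circ_r+\varepsilon r/2k$. This sequence has period $2k$, and its values in a period are distinct modulo $1$. So exactly one $t$ modulo $2k$ works. For this $t$ we have $A_t>B_{t+1}$ and $B_t>A_{t-1}$, so the entries that were decreased remain positive. Thus $u^\circ$ is the rounding of exactly one special word.

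Now let $N=3m$. The size, or coordinate sum, of block $t$ of row $i$ is
$$a(t-1,t)+\sum_{s>i}\min(\beta,\gamma)(s,t).$$
By (6), the common size of $u_t$ and $u^\circ_t$ is
$$a(t-1,t)+\sum_s\min(\beta_\varphi,\gamma_\varphi)(s,t).$$
If the rows are Kreweras words, then $a(t-1,t)=1$ and all the minima vanish. So each $u^\circ_t$ has size one.

Conversely, suppose that each $u^\circ_t$ has size one. A nonintegral $u_t$ then has two fractional entries summing to one, one of which is $A_t$. So no $u_t$ has both $B_t>0$ and $C_t>0$. Hence $a(t-1,t)=1$ for all $t$. Each of the $3m$ blocks of a row has size at least one, and the sizes sum to $3m$. So every row is a Kreweras word. ∎

Counting the words $u^\circ$ gives (1). When $N=3m$ we have $k=h+l$, and the words with one letter in each block number $2^l\binom{h+l}h$.

## 7. Proofs of Theorems A and B

The case $d=1$ is [K] and [KN]. It remains to evaluate the products at the other roots of unity, to treat even $d$, and to prove that $\Omega_{n,m}\in\mathbb N[q]$.

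We use the following standard rule. Suppose that the exponents of $\prod(1-q^{x_i})/\prod(1-q^{y_i})$ agree as multisets modulo $d$. Then its value at a primitive $d$-th root of unity is $\prod_{d\mid x_i}x_i\big/\prod_{d\mid y_i}y_i$.

### Theorem A

Let $d$ be even. The subgroup of $\mathbb Z/6m$ generated by $r$ contains $3m$, which exchanges $B$ and $C$. So there are no fixed words. Put $p=6m/d$. The numerator of $f_m$ vanishes to order $p$ at $\zeta$. The denominator vanishes to order at most $\lfloor p/3\rfloor+\lceil p/3\rceil<p$ if $p\ge2$, and does not vanish if $p=1$. So $f_m(\zeta)=0$.

Let $d\ge3$ be odd, and put $k=3m/d$. The numerator exponents form $k$ complete residue systems modulo $d$. If $d$ is admissible, so do the denominator exponents. This is clear when $d\mid m$. For $d=3$, passing from $m-1$ to $m$ adds the exponents $2m,2m+1,2m+2$. The rule gives
$$f_m(\zeta)=\frac{(2d)^k\,k!}{d^l\,l!\,(2d)^h\,h!}=2^l\binom{h+l}{h}.$$
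If $d$ is not admissible, then $d\ge9$ and $3\nmid k$. The denominator vanishes to order $\lfloor2k/3\rfloor+\lfloor k/3\rfloor=k-1$, so $f_m(\zeta)=0$. Both values agree with Proposition 11. ∎

### Theorem B: odd order

Let $d\ge3$ be odd. Modulo $d$, the numerator exponents of $\Omega_{n,m}$ form $3k$ complete residue systems with the multiset $2m+\{0,0,\pm1,\pm2\}$ removed. The denominator is the case $m=0$.

If $d\ge5$ and $d\nmid m$, the removed multiset contains $0$ at most once, so $\Omega_{n,m}(\zeta)=0$. If $d$ is admissible, the removed multisets agree and the rule applies. The numerator exponents divisible by $d$ are as follows.

| Case | First product, divided by $2d$ | Second product, divided by $d$ |
|---|---|---|
| $m=dp$ | $p+1,\dots,p+k-1$ | $2p+1,\dots,2p+2k-1$ |
| $d=3,\ m=3p+1$ | $p+1,\dots,p+k$ | $2p+2,\dots,2p+2k-1$ |
| $d=3,\ m=3p+2$ | $p+2,\dots,p+k$ | $2p+2,\dots,2p+2k$ |

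The denominator is given by the first line with $p=0$. In each case the ratio equals (1). Lemma 1 and Proposition 11 complete this case.

### Theorem B: even order

Let $d=2d'$, so that $d'\mid N$. By Lemma 2, every fixed tableau has $b_t=c_t$ for all $t$. Such tableaux are the semistandard tableaux of shape $(m,m)$ with entries at most $N$, and the $\tau_t$ are the Bender–Knuth involutions. Rhoades's theorem [R], for this shape, says that $\mathrm{Pro}^r$ fixes $X(\zeta^2)$ of them, where
$$X(q)=\prod_{i=1}^n\frac{(1-q^{m+i})(1-q^{m+i+1})}{(1-q^i)(1-q^{i+1})}.$$
We have
$$\Omega_{n,m}(q)=X(q^2)\prod_{i=1}^n\frac{1-q^{2m+2i+1}}{1-q^{2i+1}}.$$
At $q=\zeta$, the last product extended over $-1\le i\le n$ equals $1$. So
$$\Omega_{n,m}(\zeta)=X(\zeta^2)\,\frac{(1-\zeta^{-1})(1-\zeta)}{(1-\zeta^{2m-1})(1-\zeta^{2m+1})}.$$
The fraction is $1$ if $d'\mid m$ or $d'=2$.

Otherwise $d'\ge3$ and $d'\nmid m$. Modulo $d'$, the numerator exponents of $X$ form complete residue systems with $\{m-1,m,m,m+1\}$ removed. This removes at most one zero, while two are removed from the denominator. So $X(\zeta^2)=0$. In every case $\Omega_{n,m}(\zeta)=X(\zeta^2)$.

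### Theorem B: nonnegativity

We use a known criterion, which was applied to positivity questions in [GLY, Proposition 3.3].

**Lemma 12.** Let $x_1,\dots,x_p$ and $y_1,\dots,y_p$ be positive integers. Suppose that, for every $J\subseteq[p]$, at least $|J|$ of the $x_i$ lie in the additive semigroup generated by $\{y_j:j\in J\}$. Then $\prod_i(1-q^{x_i})/(1-q^{y_i})\in\mathbb N[q]$.

*Proof.* Give the coordinates of $\mathbb C^p$ the weights $y_j$. Let $W$ be the space of $p$-tuples of weighted forms of degrees $x_i$. Vanishing at a given point with support $J\ne\emptyset$ imposes at least $|J|$ independent linear conditions on $W$. So the variety of pairs (tuple, common zero with support $J$) has dimension at most $\dim W$. Its nonempty fibres over $W$ have positive dimension, by weighted scaling. Thus a generic tuple vanishes only at the origin, and is a regular sequence. The product is the Hilbert series of the finite-dimensional quotient ring. ∎

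For a semigroup $\Gamma$ of positive integers, $L\ge2$ and $x\ge L-1$, put
$$\delta(\Gamma;L,x)=|\Gamma\cap[x+2,x+L]|-|\Gamma\cap[2,L]| .$$

**Lemma 13.** We have $\delta\ge-1$. If $\delta=-1$, then some $g\ge2$ divides both $L$ and $x+1$, and $\Gamma\cap[1,2L]=g\mathbb Z\cap[1,2L]$.

*Proof.* We may assume that $1\notin\Gamma$ and that $\Gamma\cap[2,L]$ is nonempty, with maximum $p$. Let $R$ and $R'$ be the sets of residues modulo $p$ of $\Gamma\cap[1,p]$ and $\Gamma\cap[1,2p]$. Then $R'\supseteq R+R\supseteq R$, and $|R|=|\Gamma\cap[2,L]|$. Every integer greater than $p$ with residue in $R'$ lies in $\Gamma$.

The interval $[x+2,x+L]$ lies above $p$. It meets every residue class, except that of $x+1$ when $p=L$. So $\delta\ge-1$, and equality forces $p=L$, $R'=R$ and $x+1\in R$. Then $R$ is a proper subgroup of $\mathbb Z/L$, and the claim follows. ∎

Each of the two products defining $\Omega_{n,m}$ is symmetric in $m$ and $n$, so assume $m\ge n$. Given $\Gamma$, put $\Gamma'=\{i:2i\in\Gamma\}\supseteq\Gamma$. By Lemma 12, it suffices to show that $\delta_1+\delta_2\ge0$, where
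$$\delta_1=\delta(\Gamma;2n+1,2m),\qquad\delta_2=\delta(\Gamma';n+1,m).$$

Suppose that $\delta_1=-1$, and take $g$ from Lemma 13. It is odd, divides $m+n+1$, and divides neither $n$ nor $n+1$. The set $\Gamma'\cap[2,n+1]$ consists of $\lfloor n/g\rfloor$ multiples of $g$. The interval $[m+2,m+n+1]$ contains $\lceil n/g\rceil$ multiples of $g$, all in $\Gamma'$. So $\delta_2\ge1$.

Suppose that $\delta_2=-1$. Lemma 13 gives $m+1\in\Gamma'$ and $n,2n+1\notin\Gamma'$. So $2m+2\in\Gamma$ and $2n,2n+1\notin\Gamma$. Adding $2m+2$ then maps $\{0\}\cup(\Gamma\cap[2,2n+1])$ injectively into $\Gamma\cap[2m+2,2m+2n+1]$. So $\delta_1\ge1$.

This completes the proof of Theorem B. ∎

## 8. Proof of Theorem C

We use [S, Theorem 3.1]. It states that the self-evacuating linear extensions of a finite poset $Q$ are equinumerous with the chains of order ideals from $\emptyset$ to $Q$ whose successive differences are two-element chains, except that the first difference is a singleton when $|Q|$ is odd. For dual evacuation, the singleton comes last.

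Record an ideal of $V(m)$ with letter counts $(a,b,c)$ by the point $(a-b,a-c)\in\mathbb N^2$. Two-element chains give the following steps:

- $(2,2)$, $(-2,0)$ and $(0,-2)$, staying in $\mathbb N^2$;
- $(0,1)$, when the first coordinate is zero;
- $(1,0)$, when the second coordinate is zero.

For evacuation with $m$ odd, the walk starts at $(1,1)$. Both coordinates stay odd, so it cannot reach the origin, and there are no fixed words.

In the other cases the walk starts at the origin, and its coordinates are never both odd. For $x,y\ge0$, unfold it by
$$(2x,2y)\mapsto(x,y),\qquad(2x,2y+1)\mapsto(-1-x,\,y-x),\qquad(2x+1,2y)\mapsto(x-y,\,-1-y).$$
This is a bijection onto $\mathbb Z^2$ minus the slit $\{(j,j):j<0\}$. The permitted steps become exactly the steps $(1,1)$, $(-1,0)$, $(0,-1)$ that avoid the slit:

- From $(2x,2y)$, the three long steps are halved. When a long step is forbidden, the short step replacing it has the missing image.
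- From $(2x,2y+1)$, the step $(2,2)$ becomes $(-1,0)$. The step $(-2,0)$, or $(0,1)$ when $x=0$, becomes $(1,1)$. The step $(0,-2)$ becomes $(0,-1)$, and is forbidden exactly when its image lands on the slit.
- The third case is symmetric.

For $m=2r$, we must count walks of length $3r$ on the slit plane that return to the origin. For $m=2r+1$, we must count walks of length $3r+1$ ending at $(0,-1)$ or $(-1,0)$. Appending a step turns the latter into the walks of length $3r+2$ that first meet the slit at their endpoint $(-1,-1)$.

We count these by the factorization method for the slit plane; see [BM]. Let $t$ mark length and let $z^j$ mark the endpoint $(j,j)$. Unrestricted walks ending on the diagonal have generating function
$$W=\sum_{a,b\ge0}\frac{(a+2b)!}{a!\,b!\,b!}\,t^{a+2b}z^{a-b}=\big((1-tz)^2-4t^2/z\big)^{-1/2}.$$
Cut each walk at its first and last visits to the lowest diagonal point that it visits. This gives $W=W_-W_0W_+$, with
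$$W_-\in1+z^{-1}\mathbb Q[z^{-1}][[t]],\qquad W_0\in\mathbb Q[[t]],\qquad W_+\in1+z\,\mathbb Q[z][[t]],$$
all equal to $1$ at $t=0$. Taking logarithms shows that such a factorization is unique. Our two counts are $[t^{3r}]W_0$ and $[t^{3r+2}z^{-1}]W_-$.

Let $Y$ be the power series with $Y=1+4t^3Y^3$, and put $z_0=4t^2Y^2$. Then $1-tz_0=1/Y$, and so
$$(1-tz)^2-4t^2/z=(1-z_0/z)\cdot Y^{-2}\cdot\big(1+(t^2z_0-2t)Y^2z+t^2Y^2z^2\big).$$
Hence $W_0=Y$ and $[z^{-1}]W_-=2t^2Y^2$. Lagrange inversion gives
$$[t^{3r}]Y=\frac{4^r(3r)!}{r!\,(2r+1)!},\qquad 2\,[t^{3r}]Y^2=\frac{4^{r+1}(3r+1)!}{r!\,(2r+2)!}.$$
These are the numbers in Theorem C. ∎
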